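\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bI}{\mathbb I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\be}{\mathbf e}
\newcommand{\kn}{\mathrm k_n}

\title{Adaptive estimation in multiplicative regression:\\
the locally Bayesian estimator through convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
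\maketitle

\begin{abstract}
We give a short proof of Chichignoud's theorem on pointwise adaptive
estimation in regression with multiplicative uniform noise. It applies to the
locally Bayesian estimator with Lepski's selection rule, in every dimension,
for every moment of the loss and on the whole scale of isotropic H\"older
classes. The likelihood is convex on its support, so the posterior density at
any point is bounded by a single likelihood ratio, whose mean is explicit. This
replaces the Ibragimov--Has'minskii analysis of the likelihood process, and no
discretization is needed. One pilot statistic in the original construction has
to be normalized differently: we show that the theorem fails with the printed
normalization.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
Y_i=f(X_i)\,U_i,\qquad i=1,\dots,n,
\end{equation}
where $U_1,\dots,U_n$ are independent and uniform on $[0,1]$, the number
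$n^{1/d}$ is an integer, and the $X_i$ run through the grid
$\{1/n^{1/d},2/n^{1/d},\dots,1\}^d$. The target is the value $f(y)$ at a fixed
point $y\in[0,1]^d$. The function $f$ lies in a H\"older class
$\bH_d(\beta,L,M,A)$ of functions with values in $[A,M]$, $A>0$
(Definition~\ref{def}). An integer $b\ge1$ is fixed, and $0<\beta\le b$.

\paragraph{Motivation.}
Since the density of the noise has a jump, $f(y)$ can be estimated at the rate
$\varphi_n(\beta)=n^{-\beta/(\beta+d)}$, which is faster than in regular
regression. The main result of Chichignoud \cite[Theorem~3.3]{C} is that one
estimator, built without knowledge of $\beta,L,M,A$, attains
\begin{equation}\label{rate}
\phi_n(\beta)=\Big(\frac{\rho_n(\beta)}{n}\Big)^{\frac{\beta}{\beta+d}},\qquad
\rho_n(\beta)=1+\ln\frac{\varphi_n(\beta)}{\varphi_n(b)}
=1+\Big(\frac d{\beta+d}-\frac d{b+d}\Big)\ln n,
\end{equation}
for all $\beta\in(0,b]$. In particular there is no logarithmic loss at
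$\beta=b$. (Numbers and formulas quoted from \cite{C} refer to the arXiv text.)

Most of the work in \cite{C} goes into an exponential inequality for a local
Bayes estimator. It follows Ibragimov and Has'minskii
\cite[Chapter~I, Section~5]{IH}. One proves continuity in mean of the
likelihood ratio process, decay of its square root, and a lower deviation bound
for its integral. The parameter set is then cut into shells, and each shell is
discretized.

Later work on one-sided errors uses another estimator, the lowest polynomial
lying above the data. Jirak, Meister and Rei{\ss} \cite{JMR} prove adaptive
rates for it when $d=1$, even for an unknown error law; see also \cite{DNS}.
Selk, Tillier and Marigliano \cite{STM} treat every $d$, with a deterministic
bandwidth and bounds in probability. That approach splits the window into cells
and combines a lower bound for polynomials on a cell with the tails of the
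cellwise extreme errors. These papers do not treat the Bayes estimator, and we
know of no proof of its adaptivity besides that of \cite{C}. The argument below
needs neither the likelihood process nor cells.

\paragraph{Minimax estimation.}
We first recall the local estimator. Let $D$ be the number of multi-indices $p$
with $|p|\le b$, and let $K(z)=(z^p)_{|p|\le b}\in\bR^D$. We write $\|\cdot\|$
for the $\ell_1$-norm on $\bR^D$, $B(t,r)$ for its closed balls, $t_0$ for the
coordinate of index $p=0$, and $\be=(1,0,\dots,0)$. For $h>0$ put
\[
V_h=\big(y+[-\tfrac h2,\tfrac h2]^d\big)\cap[0,1]^d,\quad
I_h=\{i:X_i\in V_h\},\quad N_h=nh^d,\quad
f_t(x)=t^\top K\Big(\frac{x-y}h\Big).
\]
Then $f_\be=1$ and $|f_t|\le\|t\|$ on $V_h$. For $a,m>0$ the set
\[
\Theta(a,m)=\{t\in\bR^D:\ 2t_0-\|t\|\ge a,\ \|t\|\le m\}
\]
is compact and convex, and $a\le f_t\le m$ on $V_h$ for each of its points $t$.
Given a compact convex subset $\Theta$ of some $\Theta(a,m)$, the local
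likelihood and the posterior density are
\[
\cL_h(t)=\prod_{i\in I_h}\frac{\bI\{Y_i\le f_t(X_i)\}}{f_t(X_i)},\qquad
\pi(t)=\frac{\cL_h(t)\,\bI_\Theta(t)}{\int_\Theta\cL_h}.
\]
The \emph{locally Bayesian estimator} $\hat\theta=\hat\theta(h,\Theta)$ is any
measurable minimizer over $s\in\Theta$ of $\int\|s-t\|\pi(t)\,dt$, and
$\hat\theta_0$ estimates $f(y)$. When the posterior is undefined we set
$\hat\theta=0$.

Our proof rests on one observation. The polynomials lying above the data form a
convex set, on which $\cL_h$ is convex. This set contains a fixed ball
$B(\theta,r)$, where $f_\theta$ lies slightly above $f$. Jensen's inequality
then gives, for every sample and every $t$,
\begin{equation}\label{key}
\pi(t)\le\frac{D!}{r^D}\,\frac{\cL_h(t)}{\cL_h\big((t+\theta)/2\big)}.
\end{equation}
The right-hand side is a product of independent two-valued random variables. It
remains to take its mean and integrate over $t$.

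Several ingredients are borrowed. Lifting the Taylor polynomial above $f$ and
the inequality \eqref{l1} are from \cite{C}. Rei{\ss} and Schmidt-Hieber
\cite{RS} bound the posterior denominator by using functions on the safe side of
the boundary, and combine this with entropy bounds. Comparing a density with its
average with the true one is a classical device for maximum likelihood
estimators \cite{BM,vdG}. We have not seen the pointwise bound \eqref{key}
elsewhere.

\paragraph{Adaptive estimation.}
The bandwidth is selected by Lepski's method \cite{L}, with the grid and the
rule of \cite{C}. We analyse the rule by a pathwise inequality with a
positive-part remainder, in the manner of \cite{GL}. The probabilities of
selecting each bandwidth are then not needed.

One correction is necessary. In \cite{C} the parameter set and the thresholds
involve a pilot statistic $\hat M$, which sums estimated derivatives of $f$ up
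to order $b$. That statistic diverges, and Proposition~\ref{false} shows that
the theorem fails with it. We sum the coefficients of the same fitted
polynomial instead. Our proof also covers any other repair that gives the
pilots the properties claimed for them in \cite{C} (Remark~\ref{pilots}).

\medskip
Sections~\ref{s2} and~\ref{s3} state the minimax and the adaptive results, and
Section~\ref{s4} proves them. The Appendix contains two routine lemmas and the
counterexample, which the proofs of the theorems do not use. The lower bounds in
\cite[Theorems~2.1, 3.1 and~3.2]{C} come from a separate two-point argument, and
we neither use nor revisit them.

\section{Minimax estimation on a H\"older class}\label{s2}

\begin{definition}\label{def}
Let $\beta,L>0$ and $0<A<M$, and let $\lfloor\beta\rfloor$ denote the largest
integer strictly below $\beta$. A function $f:[0,1]^d\to[A,\infty)$ belongs to
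$\bH_d(\beta,L,M,A)$ if its partial derivatives up to order
$\lfloor\beta\rfloor$ exist, satisfy
$\sum_{|p|\le\lfloor\beta\rfloor}\sup|\partial^pf|\le M$, and
\[
\Big|f(x)-\sum_{|p|\le\lfloor\beta\rfloor}\frac{\partial^pf(x')}{p!}(x-x')^p\Big|
\le L\sum_{j=1}^d|x_j-x'_j|^\beta,\qquad x,x'\in[0,1]^d.
\]
\end{definition}

For such an $f$ and $h\le1$, put $\omega_p=h^{|p|}\partial^pf(y)/p!$ if
$|p|\le\lfloor\beta\rfloor$, and $\omega_p=0$ otherwise. Apart from
$A\le f\le M$, we shall use only that
\begin{equation}\label{taylor}
\omega_0=f(y),\qquad\|\omega-f(y)\be\|\le Mh,\qquad
\sup_{V_h}|f-f_\omega|\le Ldh^\beta.
\end{equation}
For $q\ge1$, the maximal risk of an estimator $\tilde f$ of $f(y)$ is
\[
R_{n,q}\big[\tilde f,\bH_d(\beta,L,M,A)\big]
=\sup_{f\in\bH_d(\beta,L,M,A)}\bE_f|\tilde f-f(y)|^q.
\]

\begin{theorem}\label{minimax}
Let $\beta\in(0,b]$, $\bar h=(Ln)^{-1/(\beta+d)}$ and
$\bar f=\hat\theta_0\big(\bar h,\Theta(A/2,2M)\big)$. For every $q\ge1$,
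\[
\sup_n\ \varphi_n^{-q}(\beta)\,R_{n,q}\big[\bar f,\bH_d(\beta,L,M,A)\big]<\infty.
\]
\end{theorem}

This by-product is \cite[Theorem~2.2]{C} with $\Theta(A/2,2M)$ in place of
$\Theta(A,M)$. The larger set keeps $\omega$ away from its boundary.

\section{Adaptive estimation on the scale of H\"older classes}\label{s3}

Let $\lambda_n(h)$ be the least eigenvalue of
\[
\cM_{nh}=\frac1{N_h}\sum_{i\in I_h}K\Big(\frac{X_i-y}h\Big)K\Big(\frac{X_i-y}h\Big)^\top,
\]
and put $h_{\max}=n^{-1/(b+d)}$ and $h_{\min}=(\ln n)^{b/(d(b+d))}n^{-1/d}$. The
following construction is that of \cite[Section~3]{C}, except for the
definition of $\hat M$. It makes sense for all large $n$ by Lemma~\ref{design}.

\medskip\noindent\emph{First step: the parameter set.}
With $h=h_{\max}$, let $\tilde\theta$ minimize
$\sum_{i\in I_h}(2Y_i-f_t(X_i))^2$ over $t\in\bR^D$. Put
\[
\hat A=\tilde\theta_0,\qquad\hat M=\|\tilde\theta\|,\qquad
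\hat\Theta=\Theta(\hat A/2,4\hat M).
\]

\noindent\emph{Second step: the family of estimators.}
Let $h_k=2^{-k}h_{\max}$ for $0\le k\le\kn$, where $\kn$ is the last index with
$h_k\ge h_{\min}$. Put $\hat f^{(k)}=\hat\theta_0(h_k,\hat\Theta)$, or
$\hat f^{(k)}=0$ if $\hat A\le0$.

\medskip\noindent\emph{Third step: the selection.}
Fix a constant $\Lambda$ and put
\[
S_n(l)=\frac{\Lambda\,(1+l\ln2)}{\lambda_n(h_l)\,nh_l^d},\qquad
\hat k=\min\big\{k:\ |\hat f^{(k)}-\hat f^{(l)}|\le\hat MS_n(l)
\text{ for all }k<l\le\kn\big\}.
\]
The final estimator is $\hat f^*=\hat f^{(\hat k)}$.

\begin{theorem}\label{main}
Let $q\ge1$ and $\Lambda\ge384D(qd+2)$. For all $\beta\in(0,b]$, $L>0$ and
$0<A<M$,
\[
\limsup_{n\to\infty}\ \phi_n^{-q}(\beta)\,
R_{n,q}\big[\hat f^*,\bH_d(\beta,L,M,A)\big]<\infty.
\]
\end{theorem}

The value $\Lambda=432D^3(32qd+16)$ chosen in \cite{C} is allowed, and so are
boundary points $y$.

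In place of $\hat M$, the statistic printed in \cite{C} is
\[
M^\circ=\sum_{|p|\le b}p!\,h_{\max}^{-|p|}\,|\tilde\theta_p|.
\]
Its terms with $|p|=b$ fluctuate on the scale $h_{\max}^{-b/2}\to\infty$. The
factor $h_{\max}^{-|p|}$ is missing from the bound on the weights in the proof
of \cite[Lemma~5]{C}, and the effect on the estimator is real.

\begin{proposition}\label{false}
Let $b=d=1$ and $y=1/2$, and let $f^\circ$ be the above estimator with
$M^\circ$ in place of $\hat M$. For all $\Lambda>0$ and $q\ge1$,
\[
\phi_n^{-q}(\tfrac12)\,R_{n,q}\big[f^\circ,\bH_1(\tfrac12,1,1,\tfrac12)\big]
\longrightarrow\infty.
\]
\end{proposition}

\section{Proofs of the upper bounds}\label{s4}

The letters $c,C,C_1,\varepsilon$ denote positive constants depending only on
$b,d,y,q,\Lambda,\beta,L,M,A$. The same goes for the meaning of ``$n$ large''.
We need two standard facts, proved in the Appendix.

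\begin{lemma}\label{design}
There are $\lambda,\varepsilon>0$ such that $|I_h|\le2N_h$ and
$\lambda\le\lambda_n(h)\le2\lambda$ whenever $h\le\varepsilon$ and
$N_h\ge1/\varepsilon$.
\end{lemma}

\begin{lemma}\label{pilot}
For $n$ large and $f\in\bH_d(\beta,L,M,A)$, we have $\hat M\le C$ almost surely
and
\[
\bP_f\big(\|\tilde\theta-f(y)\be\|>f(y)/2\big)\le2D\exp\{-c\,n^{b/(b+d)}\}.
\]
\end{lemma}

\subsection{Exponential inequality}

For $\theta\in\Theta$ put $\Delta=\int\|t-\theta\|\pi(t)\,dt$. The triangle
inequality and the definition of $\hat\theta$ give
\begin{equation}\label{bayes}
\|\hat\theta-\theta\|\le\int\|\hat\theta-t\|\pi(t)\,dt+\Delta\le2\Delta.
\end{equation}
So it is enough to control $\Delta$. In the next two statements the compact
convex set $\Theta$ may depend on the observations in any measurable way.

\begin{proposition}\label{exp}
Let $f>0$ and $\lambda_n(h)>0$. Let $a,m,r>0$ and $\theta\in\bR^D$ be
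deterministic, with $f_\theta\ge f+r$ on $V_h$. Let $G$ be an event on which
$B(\theta,r)\subset\Theta\subset\Theta(a,m)$. Then
\[
\bE_f\big[e^{2\mu\Delta}\,\bI_G\big]\le\frac{D!\,\cE}{(\mu r)^D},\qquad
\text{where}\quad\mu=\frac{\lambda_n(h)N_h}{8Dm},\quad
\cE=\prod_{i\in I_h}\frac{f_\theta(X_i)}{f(X_i)}.
\]
\end{proposition}

\begin{proposition}\label{mom}
Let $f\in\bH_d(\beta,L,M,A)$ and $m\in[A,6M]$, and let $\mu$ be as above. Let
$G$ be an event on which $B(f(y)\be,A/4)\subset\Theta\subset\Theta(A/4,m)$. If
$h\le\varepsilon$ and $N_h\ge1/\varepsilon$, then for every $x\ge0$,
\[
\bE_f\big[\big(|\hat\theta_0-f(y)|-x\big)_+^q\,\bI_G\big]
\le CN_h^{-q}\exp\{C_1nh^{\beta+d}-\mu x\}.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{exp}}

We may assume that $G$ is not empty, so that $\theta\in\Theta(a,m)$. For
$t\in\Theta(a,m)$ write $\tau_i=f_t(X_i)$ and $\sigma_i=f_\theta(X_i)$. These
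numbers lie in $[a,m]$.

\medskip\noindent$1^0$. \emph{A pointwise bound on the posterior.}
On $G$, consider the convex set
\[
S=\{t\in\Theta:\ f_t(X_i)\ge Y_i\text{ for all }i\in I_h\}.
\]
It contains $B(\theta,r)$, because $f_\theta(X_i)-r\ge f(X_i)\ge Y_i$. On $S$
the function $\cL_h(t)=\exp\{-\sum_i\ln f_t(X_i)\}$ is convex. If $t\in S$ and
$s=(t+\theta)/2$, then $S$ contains $\frac12(t+B(\theta,r))=B(s,r/2)$, a ball of
volume $r^D/D!$. By Jensen's inequality on this ball,
$\int_\Theta\cL_h\ge r^D\cL_h(s)/D!$. This is \eqref{key}. Since $\pi$ vanishes
off $S$, we obtain for every $t\in\Theta(a,m)$
\begin{equation}\label{point}
\pi(t)\,\bI_G\le\frac{D!}{r^D}\prod_{i\in I_h}
\frac{\tau_i+\sigma_i}{2\tau_i}\,\bI\{Y_i\le\tau_i\}.
\end{equation}
The random set $\Theta$ does not appear on the right.

\medskip\noindent$2^0$. \emph{Taking the mean.}
The factors in \eqref{point} are independent. As $f(X_i)\le\sigma_i$, we have
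$\bP_f(Y_i\le\tau_i)\le\min(\tau_i,\sigma_i)/f(X_i)$. So the $i$th factor has
mean at most
\[
\frac{\tau_i+\sigma_i}{2\tau_i}\cdot\frac{\min(\tau_i,\sigma_i)}{f(X_i)}
=\frac{\sigma_i}{f(X_i)}\Big(1-\frac{|\tau_i-\sigma_i|}{2\max(\tau_i,\sigma_i)}\Big)
\le\frac{\sigma_i}{f(X_i)}\,e^{-|\tau_i-\sigma_i|/(2m)}.
\]
For $u\ne0$, the bounds $|f_u(X_i)|\le\|u\|$ and $u^\top u\ge\|u\|^2/D$ give
\begin{equation}\label{l1}
\sum_{i\in I_h}|f_u(X_i)|\ge\frac1{\|u\|}\sum_{i\in I_h}f_u(X_i)^2
=\frac{N_h\,u^\top\cM_{nh}u}{\|u\|}\ge\frac{\lambda_n(h)N_h}{D}\,\|u\|.
\end{equation}
Taking $u=t-\theta$, we get
$\bE_f[\pi(t)\bI_G]\le D!\,r^{-D}\cE\,e^{-4\mu\|t-\theta\|}$.

\medskip\noindent$3^0$. \emph{Integration.}
By Jensen's inequality for $\pi$ and Fubini's theorem,
\[
\bE_f\big[e^{2\mu\Delta}\bI_G\big]
\le\int_{\Theta(a,m)}e^{2\mu\|t-\theta\|}\,\bE_f[\pi(t)\bI_G]\,dt
\le\frac{D!\,\cE}{r^D}\int_{\bR^D}e^{-2\mu\|u\|}\,du
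=\frac{D!\,\cE}{(\mu r)^D}.\qquad\square
\]

\subsection{Proof of Proposition~\ref{mom}}

Take $r=1/N_h$ and $\theta=\omega+(Ldh^\beta+r)\be$. By \eqref{taylor},
\[
f+r\le f_\theta\le f+2Ldh^\beta+r\quad\text{on }V_h,
\]
and $B(\theta,r)\subset B(f(y)\be,A/4)$ if $\varepsilon$ is small. Thus
Proposition~\ref{exp} applies. By Lemma~\ref{design}, $c\le\mu r\le C$ and
$\cE\le\exp\{(4Ld\,nh^{\beta+d}+2)/A\}$. By \eqref{bayes},
$|\hat\theta_0-f(y)|\le2\Delta+Ldh^\beta+r$ on $G$. Hence
\[
\bE_f\big[e^{\mu|\hat\theta_0-f(y)|}\,\bI_G\big]\le C\exp\{C_1nh^{\beta+d}\}.
\]
Now use $w_+^q\le(q/\mu)^qe^{\mu w}$ with $w=|\hat\theta_0-f(y)|-x$. \qed

\subsection{Proof of Theorem~\ref{minimax}}

For $t\in B(f(y)\be,A/4)$ we have
\begin{equation}\label{ball}
2t_0-\|t\|\ge\tfrac34f(y),\qquad\|t\|\le\tfrac54f(y).
\end{equation}
So for $n$ large Proposition~\ref{mom} applies to $\Theta(A/2,2M)$, with
$m=2M$, $x=0$ and $G$ the sure event. It gives the claim, since
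$n\bar h^{\beta+d}=1/L$ and $1/N_{\bar h}=L^{d/(\beta+d)}\varphi_n(\beta)$. For
the finitely many other $n$, the error is at most $3M$. \qed

\subsection{Proof of Theorem~\ref{main}}

Let $n$ be large and $f\in\bH_d(\beta,L,M,A)$. Put $m=f(y)$ and
\begin{equation}\label{G}
G=\big\{A/2\le\hat A\le\tfrac32f(y),\quad m/2\le\hat M\le\tfrac32m\big\}.
\end{equation}
By Lemma~\ref{pilot}, $\bP_f(G^c)\le2D\exp\{-cn^{b/(b+d)}\}$ and
$|\hat f^*|\le4\hat M\le C$. The contribution of $G^c$ to the risk is therefore
$O(n^{-q})$, which is negligible. On $G$, \eqref{ball} gives
\[
B(f(y)\be,A/4)\subset\hat\Theta\subset\Theta(A/4,6m).
\]
Thus Proposition~\ref{mom} applies at every $h_l$, with
$\mu=\mu_l=\lambda_n(h_l)nh_l^d/(48Dm)$.

Write $e_l=|\hat f^{(l)}-f(y)|$ and $T_l=\hat MS_n(l)$. The sequence $T_l$ is
nondecreasing, since $\lambda_n(h_{l+1})\le2\lambda_n(h_l)$ by
Lemma~\ref{design}. Let $\kappa$ be the first index $k\ge0$ such that
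\begin{equation}\label{kappa}
C_1nh_k^{\beta+d}\le1+k\ln2.
\end{equation}
Then \eqref{kappa} holds for all $k\ge\kappa$. Moreover $\kappa\le\kn$, because
$h_{\kn}<2h_{\min}$ and $nh_{\min}^{\beta+d}\to0$.

\medskip\noindent$1^0$. \emph{A pathwise bound.}
With $W=\max_{\kappa\le l\le\kn}(e_l-T_l/4)_+$, we claim that
\begin{equation}\label{path}
e_{\hat k}\le\tfrac54T_\kappa+2W.
\end{equation}
If $\hat k\le\kappa$, then
$e_{\hat k}\le T_\kappa+e_\kappa\le\frac54T_\kappa+W$. If $\hat k>\kappa$, the
index $\hat k-1\ge\kappa$ was rejected, so for some $l\ge\hat k$,
\[
T_l<e_{\hat k-1}+e_l\le T_l/2+2W.
\]
Hence $T_{\hat k}\le T_l<4W$, and $e_{\hat k}\le T_{\hat k}/4+W\le2W$.

\medskip\noindent$2^0$. \emph{The remainder.}
On $G$ we have $T_l/4\ge x_l:=mS_n(l)/8$, and
\[
\mu_lx_l=\frac{\Lambda(1+l\ln2)}{384D}\ge(qd+2)(1+l\ln2).
\]
Also $1/(nh_l^d)=2^{ld}\varphi_n(b)$. Proposition~\ref{mom} and \eqref{kappa}
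now give
\[
\bE_f[W^q\bI_G]\le\sum_{l=\kappa}^{\kn}\bE_f\big[(e_l-x_l)_+^q\bI_G\big]
\le C\varphi_n^q(b)\sum_{l\ge0}2^{lqd}\,2^{-l(qd+1)}
\le C\varphi_n^q(b)\le C\phi_n^q(\beta).
\]

\medskip\noindent$3^0$. \emph{The main term.}
Put $\ell=1+\kappa\ln2$, so that $T_\kappa\le C\ell/(nh_\kappa^d)$. If
$\kappa=0$, this is $C\varphi_n(b)\le C\phi_n(\beta)$. Otherwise \eqref{kappa}
fails at $\kappa-1$, so $C_1n(2h_\kappa)^{\beta+d}>\ell/2$. That is,
$h_\kappa\ge c(\ell/n)^{1/(\beta+d)}$. It follows that
\[
T_\kappa\le C\Big(\frac\ell n\Big)^{\frac\beta{\beta+d}},\qquad
\ell=1+\ln\frac{h_{\max}}{h_\kappa}
\le C+\Big(\frac1{\beta+d}-\frac1{b+d}\Big)\ln n\le C\rho_n(\beta).
\]
In both cases $T_\kappa\le C\phi_n(\beta)$. With \eqref{path} and $2^0$, this
proves the theorem. \qed

\begin{remark}\label{pilots}
The proof uses only two properties of the pilots $\hat A$ and $\hat M$. The
first is $0\le\hat M\le C$. The second is that the event \eqref{G} has
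probability $1-O(n^{-q})$, uniformly in $f$, for some deterministic
$m\in[f(y),M]$. These properties are asserted in \cite{C}, with
$m=\sum_p|\partial^pf(y)|$, for the pilots used there. Theorem~\ref{main} holds
for any pilots that have them.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma~\ref{design}}

For small $h$, the set $Q=(V_h-y)/h$ is a box with nonempty interior, contained
in $[-\frac12,\frac12]^d$ and independent of $h$. Apart from points on its
boundary, the points $(X_i-y)/h$, $i\in I_h$, are the points in $Q$ of a shifted
cubic lattice of mesh $N_h^{-1/d}$. Thus $|I_h|/N_h$ and $\cM_{nh}$ are Riemann
sums. As $N_h\to\infty$ they converge, uniformly in the shift, to
$\operatorname{vol}(Q)\le1$ and to $\int_QKK^\top$. This matrix is positive
definite, since a nonzero polynomial cannot vanish on $Q$. Take $\lambda$ equal
to two thirds of its least eigenvalue. \qed

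\subsection{Proof of Lemma~\ref{pilot}}

Let $h=h_{\max}$, so that $N_h=n^{b/(b+d)}$. We have
\[
\tilde\theta=\sum_{i\in I_h}2Y_iw_i,\qquad
w_i=N_h^{-1}\cM_{nh}^{-1}K\Big(\frac{X_i-y}h\Big).
\]
Lemma~\ref{design} gives $\|w_i\|\le C/N_h$ and $|I_h|\le2N_h$. Since
$0\le Y_i\le M$, it follows that $\hat M\le C$. Least squares reproduces
constants, so $\sum_iw_i=\be$. As $\bE_f[2Y_i]=f(X_i)$, \eqref{taylor} gives
\[
\|\bE_f\tilde\theta-f(y)\be\|\le C\sup_{V_h}|f-f(y)|\le C(Mh+Ldh^\beta)\le A/4
\]
for $n$ large. By Hoeffding's inequality, a sum of independent variables with
ranges of lengths $c_i$ deviates from its mean by more than $x$ with probability
at most $2\exp\{-2x^2/\sum c_i^2\}$. Applying it to each coordinate with
$x=A/(4D)$, we get
$\bP_f(\|\tilde\theta-\bE_f\tilde\theta\|>A/4)\le2De^{-cN_h}$. \qed

\subsection{Proof of Proposition~\ref{false}}

Here $D=2$ and $h_{\max}=n^{-1/2}$. Consider
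\[
f(x)=1-\big(n^{-3/10}-|x-y|^{1/2}\big)_+.
\]
For $n$ large, $f\in\bH_1(\frac12,1,1,\frac12)$ and
$\sum_i(1-f(X_i))\le3n^{1/10}$. We show that the rule selects the largest
bandwidth, which misses the dip at $y$.

\medskip\noindent$1^0$. \emph{The pilot diverges.}
The slope $\tilde\theta_1$ is a sum of independent terms bounded by
$Cn^{-1/2}$. Its variance is at least $cn^{-1/2}$, because
$\operatorname{Var}(2Y_i)\ge1/12$ and
$\sum_iw_iw_i^\top=n^{-1/2}\cM_{nh_{\max}}^{-1}$. By Lindeberg's theorem, the
standardized slope is asymptotically normal. Hence
$\bP_f(|\tilde\theta_1|<n^{-3/10})\to0$, whatever its mean. So
$M^\circ\ge n^{1/5}$ with probability tending to one.

\medskip\noindent$2^0$. \emph{All the estimators are close to $1$.}
Fix $h=h_l$, and put $N=N_h$, $r=1/N$ and $\theta=(1+r)\be$. Let $\Delta^\circ$
and $\Delta'$ be the values of $\Delta$ for the sets
$\Theta^\circ=\Theta(\hat A/2,4M^\circ)$ and $\Theta'=\Theta(\hat A/2,8)$. The
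event $G=\{1/4\le\hat A\le3/2,\ M^\circ\ge n^{1/5}\}$ has probability tending
to one, by Lemma~\ref{pilot} and $1^0$. On it,
\[
B(\theta,r)\subset\Theta'\subset\Theta(1/8,8),\qquad\Theta'\subset\Theta^\circ.
\]
Since $1/f\le e^{2(1-f)}$, we have $\cE\le C\exp\{6n^{1/10}\}$.
Proposition~\ref{exp} and Markov's inequality give
\[
\bP_f\big(\Delta'>Cn^{1/10}/N,\ G\big)\le C\exp\{-n^{1/10}\}.
\]
Every $t\in\Theta^\circ$ has $t_0\ge|t_1|$, so
$f_t\ge t_0-|t_1|/2\ge\|t\|/4$ on $V_h$. Also
$\int_{B(\theta,r)}\cL_h\ge2r^2(1+2r)^{-2N}\ge cN^{-2}$ and $|I_h|\ge N-1$.
Therefore, on $G$,
\[
\Delta^\circ\le\Delta'+CN^2\int_{\|t\|>8}\|t\|\Big(\frac4{\|t\|}\Big)^{|I_h|}dt
\le\Delta'+CN^22^{-N}\le\Delta'+\frac CN.
\]
There are $O(\ln n)$ bandwidths. By \eqref{bayes}, with probability tending to
one, the estimators built on $\Theta^\circ$ satisfy
\[
|\hat f^{(l)}-1|\le\frac{Cn^{1/10}}{nh_l},\qquad0\le l\le\kn.
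\]

\medskip\noindent$3^0$. \emph{Conclusion.}
On $G$ the thresholds satisfy $M^\circ S_n(l)\ge cn^{1/5}/(nh_l)$. So with
probability tending to one, $\hat k=0$ and
$|f^\circ-f(y)|\ge n^{-3/10}-Cn^{-2/5}$. This is of larger order than
$\phi_n(\frac12)\asymp(\ln n/n)^{1/3}$. \qed

\end{document}
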